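\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title{On two problems in two-colored Ramsey--Tur\'an theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can an $n$-vertex graph with independence number at most $\delta n$ have, if its edges can be colored with no red $K_3$ and no blue $K_q$? Kim, Kim and Liu answered this asymptotically for $q\le5$ and small $\delta$. For $q=6$ they conjectured the answer $(\frac5{12}+\frac\delta2+2\delta^2+o(1))n^2$. We disprove this conjecture and show that the correct value is $(\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2+o(1))n^2$ for all small $\delta$.

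We also settle the case $q=7$, where the answer is $(\frac7{16}+\frac\delta2+o(1))n^2$.
\end{abstract}

\section{Introduction}
Ramsey--Tur\'an theory asks how the classical extremal bounds change when large independent sets are forbidden. For a single forbidden clique and independence number $o(n)$, the maximum edge density was found by Erd\H os and S\'os~\cite{ES}, Szemer\'edi~\cite{Sz}, Bollob\'as and Erd\H os~\cite{BE}, and Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}. A finer question is how the density depends on $\delta$ when the independence number is at most $\delta n$. Following work of Fox, Loh and Zhao~\cite{FLZ}, L\"uders and Reiher~\cite{LR} answered it for every clique and all small $\delta$. See~\cite{SS} for a survey.

Much less is known for two colors. Let $\RT(n,K_3,K_q,d)$ be the maximum number of edges in an $n$-vertex graph $G$ with $\alpha(G)\le d$ that has an edge-coloring with no red $K_3$ and no blue $K_q$. Write
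\[
\rho(3,q,\delta)=\lim_{n\to\infty}\frac{\RT(n,K_3,K_q,\delta n)}{n^2},
\qquad \rho(3,q)=\lim_{\delta\to0}\rho(3,q,\delta).
\]
Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} determined $\rho(3,q)$ for $q\le5$. Kim, Kim and Liu~\cite{KKL} proved that, for small $\delta$,
\[
\rho(3,3,\delta)=\tfrac14+\tfrac\delta2,\qquad
\rho(3,4,\delta)=\tfrac13+\tfrac\delta2+\tfrac32\delta^2,\qquad
\rho(3,5,\delta)=\tfrac25+\tfrac\delta2 .
\]
The first of these formulas confirmed a conjecture of Erd\H os and S\'os. We solve the next two cases.

\subsection{A triangle versus $K_6$}
Kim, Kim and Liu gave a construction for $q=6$ and conjectured that it is optimal.

\begin{conj}[\cite{KKL}]\label{conj}
For all sufficiently small $\delta>0$, we have $\rho(3,6,\delta)=\frac5{12}+\frac\delta2+2\delta^2$.
\end{conj}

Hu and Lin proved that $\rho(3,6)=\frac5{12}$ in~\cite{HL1}, and that $\rho(3,6,\delta)\le\frac5{12}+\frac\delta2+2.1025\delta^2$ for small $\delta$ in~\cite{HL2}. Our main result shows that the truth lies strictly between the two bounds. In particular, Conjecture~\ref{conj} is false.

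\begin{theorem}\label{thm6}
For all sufficiently small $\delta>0$,
\[
\rho(3,6,\delta)=\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2 .
\]
\end{theorem}

\subsection{A triangle versus $K_7$}
Hu and Lin~\cite{HL1} also proved that $\rho(3,7)=\frac7{16}$. Here the natural construction turns out to be optimal for small $\delta$. We believe that this was predicted by Hu and Lin, but we know of no earlier proof.

\begin{theorem}\label{thm7}
For all sufficiently small $\delta>0$,
\[
\rho(3,7,\delta)=\frac7{16}+\frac\delta2 .
\]
\end{theorem}

Our starting point is the method of Balogh, Liu and Sharifzadeh~\cite{BLS}. They observed that a colored graph with small independence number splits into parts, one for each color, such that each color has small independence number on its own part. This assigns a color to every vertex of the weighted cluster graph, which we then simplify by symmetrization.

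The general plan of proving stability and then examining each part is that of~\cite{KKL,HL2}. Stability for $q=6,7$ was first established in~\cite{HL1}; we give a short proof of the form we need. The main new ingredients are a sharp bound for the one exceptional part (Lemma~\ref{lem-part}) and a matching construction. The construction lowers the independence number at no cost by inserting a sparse graph (Lemma~\ref{lem-sparse}).

\medskip\noindent\textbf{Organization.} Section~\ref{sec-pre} contains the tools and constructions. We solve a weighted problem in Section~\ref{sec-w} and prove both theorems in Section~\ref{sec-pf}.

\medskip\noindent\textbf{Notation.} In a red/blue colored graph $G$, the two color classes are $G_r$ and $G_b$. Throughout, $(q,s)$ is $(6,6)$ or $(7,8)$; here $s$ is the number of parts in the extremal graph. Indices in $\Z_5$ are \emph{consecutive} if they differ by $\pm1$. We write $a\ll b$ if $a$ is chosen sufficiently small in terms of $b$. We use the Ramsey numbers $r(3,3)=6$, $r(3,4)=9$ and $r(3,6)=18$ (see~\cite{Ra}). We also use that in a $2$-coloring of $K_5$ with no monochromatic triangle, each color forms a $5$-cycle.

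\section{Preliminaries}\label{sec-pre}
We begin with the two-color case of the partition lemma.

\begin{lemma}[{\cite[Lemma 3.1]{BLS}}]\label{lem-bls}
Let $0<c<1$ and let $G$ be a colored $n$-vertex graph with $\alpha(G)\le c^2n$. There is a partition $V(G)=V_r\cup V_b$ with $\alpha(G_r[V_r])\le cn$ and $\alpha(G_b[V_b])\le cn$.
\end{lemma}

We use the following standard form of the regularity lemma (see~\cite{KS}).

\begin{theorem}\label{thm-reg}
For every $\ep>0$ there is an $M$ with the following property. Let $G$ be a colored graph on $n\ge M$ vertices, with $V(G)$ partitioned into two sets. Then there are $m$ disjoint clusters of equal size, where $1/\ep\le m\le M$, that cover all but $\ep n$ vertices. Each cluster lies in one of the two sets, and forms a pair that is $\ep$-regular in both colors with all but at most $\ep m$ other clusters.
\end{theorem}

The next embedding lemma goes back to~\cite{EHSS}.

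\begin{lemma}\label{lem-emb}
Let $\ep\ll\beta$ and $X\subseteq Y$ with $|Y|\le7$. Let $C_y$, $y\in Y$, be disjoint $\ell$-sets of vertices in a graph $F$. Suppose that all pairs of these sets are $\ep$-regular with density at least $\beta$, and that the pairs within $X$ have density at least $\frac12+\beta$. Suppose also that $\alpha(F[C_y])\le\ep\ell$ for $y\in X$. Then, for any sets $A_y\subseteq C_y$ with $|A_y|\ge\beta\ell$, the union $\bigcup A_y$ contains a clique of order $|X|+|Y|$.
\end{lemma}
\begin{proof}
Process the indices one at a time, those of $Y\setminus X$ first. In the current set, all but $7\ep\ell$ vertices have relative degree at least the density minus $\ep$ into every later set. Choose one such vertex if the index is in $Y\setminus X$, and two adjacent ones if it is in $X$. Then restrict the later sets to the common neighborhood of the chosen vertices. Each set keeps at least a $\beta/2$ fraction of its vertices at each step, so the process can be completed.
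\end{proof}

\begin{definition}
In a \emph{weighted graph} $\Gamma$, each vertex is red or blue, and each pair of vertices is a non-edge, a \emph{light} edge, a \emph{heavy} edge or a \emph{red} edge. These have weight $w=0,\frac12,1,1$ respectively. Light and heavy edges are \emph{blue}, and heavy and red edges are \emph{full}.

A \emph{weighted clique} of size $|X|+|Y|$ is a pair $X\subseteq Y$, where all pairs in $Y$ are blue edges, all vertices of $X$ are blue, and all pairs in $X$ are heavy edges. We call $\Gamma$ \emph{$q$-admissible} if it has no red triangle, no red edge at a red vertex, and no weighted clique of size at least $q$.
\end{definition}

Put $\bar w(u,v)=1-w(uv)$ for $u\ne v$, and $\bar w(v,v)=1$. For a nonempty set $S$ of vertices, let $\lambda(S)$ be the minimum of $\sum_{u,v}\bar w(u,v)x_ux_v$ over probability vectors $x$ on $S$. Let $\mu(S)=1/\lambda(S)$ and $\mu(\emptyset)=0$. Then $\mu(S)\le|S|$, with equality only if all pairs in $S$ are full edges.

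Suppose $S$ has no non-edge and its largest clique of full edges has order $\omega$. The quadratic form is then $\frac12\sum x_v^2+\frac12\bigl(1-2\sum_{uv\text{ full}}x_ux_v\bigr)$, so the Motzkin--Straus theorem~\cite{MS} gives
\begin{equation}\label{eq-ms}
\lambda(S)\ge\frac1{2|S|}+\frac1{2\omega}.
\end{equation}
If equality holds, then the optimal vector is uniform, and by Tur\'an's theorem the full edges form a balanced complete $\omega$-partite graph.

We now turn to the constructions.

\begin{lemma}\label{lem-sparse}
Let $\gamma>0$ and let $F$ and $L$ be graphs on the same $n$ vertices, with $n$ large. Suppose that $F$ is triangle-free and that the ends of each edge of $L$ have no common neighbor in $F$. Then there is a triangle-free graph $F^*\subseteq F\cup L$ with $e(F^*)\ge e(F)-\gamma n^2$ that has an edge between any two disjoint sets of size at least $\gamma n$ that are completely joined in $L$.
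\end{lemma}
\begin{proof}
With high probability, $G(n,\frac{\log n}n)$ has maximum degree at most $n^{1/3}$, fewer than $n$ triangles, and more than $n$ edges between any two disjoint sets of size at least $\gamma n$. Delete an edge from each triangle of such a graph, and call the result $\Sigma$.

Let $F^*$ consist of $\Sigma\cap L$ and of those edges of $F$ whose ends have no common neighbor in $\Sigma$. At most $n^{5/3}$ edges of $F$ are lost. A triangle of $F^*$ cannot have zero or three edges in $\Sigma\cap L$, as $F$ and $\Sigma$ are triangle-free. It cannot have exactly one, by the assumption on $L$, or exactly two, by the definition of $F^*$.
\end{proof}

For $N\ge3D$ with $N-D$ odd, let $O(N,D)$ be the $D$-regular graph on $\Z_N$ in which $x$ and $y$ are adjacent if $y-x\in\{\frac{N-D+1}2,\dots,\frac{N+D-1}2\}$. Three such differences sum to a number strictly between $N$ and $2N$, so the graph is triangle-free. Moreover,
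\begin{equation}\label{eq-circ}
\text{a set of vertices that pairwise have common neighbors has size at most $D$.}
\end{equation}
Indeed, such vertices are pairwise at cyclic distance less than $D$. If $0$ is one of them, the others lie in the pairs $\{j,j-D\}$ with $0<j<D$, and each pair contains at most one. This is Katona's cycle argument.

In the next two constructions, $N$ is odd, $40\mid D$, $N\ge9D$ and $d=Dt$, where $t$ is large. The vertex set is divided into $N$ \emph{atoms} of $t$ vertices each.

\begin{construction}[Ordinary part]\label{con-ord}
Let $F$ be the blow-up of $O(N,D)$ on the atoms, and let $L$ consist of the pairs with no common neighbor in $F$. Take $F^*$ from Lemma~\ref{lem-sparse} and color it blue.
\end{construction}

This is an asymptotic substitute for Brandt's triangle-free graphs whose degree equals their independence number~\cite{Br}.

A \emph{type} is a subset of $\Z_5$ of the form $\emptyset$, $\{i\}$ or $\{i,i+1\}$. Two types are \emph{compatible} if they are disjoint and their union meets every pair of consecutive indices. The compatible pairs are exactly
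\[
\{i,i+1\},\ \{i+2,i+3\}\qquad\text{and}\qquad\{i,i+1\},\ \{i+3\}\qquad(i\in\Z_5).
\]
They form a $5$-cycle with a pendant edge at each vertex.

\begin{construction}[Exceptional part]\label{con-exc}
For $h=1,2$, let $Z^h$ consist of $D$ atoms of type $\emptyset$. Let $A^h$ consist of $2D/5$ atoms of type $\emptyset$, $9D/40$ atoms of each two-element type, and $D/20$ atoms of each one-element type. So $A^h$ has $71D/40$ atoms. The remaining $N'=N-111D/20$ atoms have type $\emptyset$.

Let $F$ consist of the complete bipartite graphs between $Z^h$ and $A^h$, for $h=1,2$, and a blow-up of $O(N',D)$ on the remaining atoms. Join any two vertices of compatible types by a blue edge. Let $L$ consist of all other pairs that have disjoint types and no common neighbor in $F$. Take $F^*$ from Lemma~\ref{lem-sparse} and color it red.
\end{construction}

The construction in~\cite{KKL} uses the five two-element types, each with $d/2$ vertices. Our improvement comes from the one-element types and from the split into two blocks.

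\section{The weighted problem}\label{sec-w}
For $q=6$, a \emph{core} consists of blue vertices $v_i$, $i\in\Z_5$, and a red vertex $v_*$, where all edges $v_iv_{i+1}$ and $v_iv_*$ are heavy and all edges $v_iv_{i+2}$ are red. For $q=7$, a \emph{core} consists of eight blue vertices pairwise joined by full edges.

\begin{lemma}\label{lem-core}
There is a $\kappa>0$ such that every $q$-admissible weighted graph $\Gamma$ satisfies $\lambda(\Gamma)\ge1/s$, and contains a core if $\lambda(\Gamma)<1/s+\kappa$.
\end{lemma}
\begin{proof}
Take an optimal vector $x$ with minimal support. If two vertices of the support are non-adjacent, then the quadratic form changes linearly as weight moves between them, so one can be symmetrized to the other. Hence we may assume that $\Gamma$ has no non-edge and that $x$ is positive. By Ramsey's theorem, there are only finitely many such $\Gamma$. A core has $\lambda=1/s$, so it suffices to show that if $\lambda:=\lambda(\Gamma)\le1/s$, then $\Gamma$ is a core.

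By optimality,
\begin{equation}\label{eq-lag}
\sum_y\bar w(v,y)x_y=\lambda\quad\text{for every vertex }v.
\end{equation}
For nonempty $S$ this gives $x(S)^2\lambda(S)\le\lambda x(S)$, where $x(S)=\sum_{v\in S}x_v$. Thus
\begin{equation}\label{eq-sub}
x(S)\le\lambda\mu(S)\quad\text{for every set }S.
\end{equation}
Note also that every red neighborhood is a blue clique.

Let $K$ be a largest clique of full edges, and let $\omega=|K|$. Every vertex outside $K$ sends a light edge to $K$. Call it a \emph{twin} if it sends exactly one, and let $T$ be the set of twins. Summing~\eqref{eq-lag} over $K$ gives $\omega\lambda\ge1-x(T)/2$. Every twin $y$ has $x_y<\lambda$ by~\eqref{eq-lag}. Therefore
\begin{equation}\label{eq-twin}
\text{if }\omega=s-1,\text{ then }x(T)\ge2\lambda\text{ and }|T|\ge3.
\end{equation}

\medskip\noindent\textbf{Case 1: $q=6$.} Let $k$ be the number of red vertices and $S$ the set of blue vertices. Red vertices meet only blue edges, so $k\le5$ and weighted cliques in $S$ have size at most $5-k$. By~\eqref{eq-sub}, $k+\mu(S)\ge6$, so $S\neq\emptyset$.

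Suppose $S$ has no heavy edge. Then $\mu(S)<4$ by~\eqref{eq-ms}, so $k\ge3$. Hence $S$ has no blue edge, $|S|\le2$ and $k\ge4$. This is impossible, as one blue vertex is a weighted clique of size $2$. So $S$ has a heavy edge $uv$, and $k\le1$.

Suppose $k=1$. A nonempty blue clique in $S$ is a vertex, an edge or a triangle of light edges. It therefore has $\mu\le2$, with equality only for a heavy edge. Every vertex of $S\setminus\{u,v\}$ is joined in red to $u$ or $v$. So $S\setminus\{v\}$ splits into two blue cliques: the red neighborhood of $u$, and the rest. By~\eqref{eq-sub}, $1\le\lambda(1+1+2+2)$, and equality must hold. Thus $\Gamma$ has six vertices, and all its edges are full. As $S$ has no red or heavy triangle, $\Gamma$ is a core.

Suppose $k=0$. There is no red or heavy triangle, so $\omega\le5$. Assume first that $\omega=5$. Label $K$ as $v_0,\dots,v_4$ with all $v_iv_{i+1}$ heavy. A twin whose light edge goes to $v_i$ is joined to the other four vertices of $K$ exactly as $v_i$ is. By~\eqref{eq-twin}, there are an index $i$ and two twins $y,y'$ whose light edges both end in $\{v_i,v_{i+1}\}$. Both are joined in red to $v_{i+3}$, so $yy'$ is blue. Then $X=\{v_i,v_{i+1}\}$ and $Y=X\cup\{y,y'\}$ form a weighted clique of size $6$, a contradiction.

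Assume now that $\omega\le4$. The common blue neighbors of $u$ and $v$ are pairwise joined in red, so there are at most two of them. Red degrees are at most $4$. Hence $|\Gamma|\le12$, and~\eqref{eq-ms} gives $\lambda\ge\frac1{24}+\frac18=\frac16$. So equality holds throughout: the full edges form $K_{3,3,3,3}$, and $u$ has four red neighbors. These four vertices form a blue clique, which can contain only light edges. But any four vertices of $K_{3,3,3,3}$ span an edge, a contradiction.

\medskip\noindent\textbf{Case 2: $q=7$.} Deleting a red vertex would leave a $6$-admissible graph, and Case~1 with~\eqref{eq-sub} would give $1\le7\lambda$. So all vertices are blue. A blue $K_4$ contains no heavy triangle, a blue $K_5$ contains no heavy edge, and there is no blue $K_6$. In particular, $|\Gamma|\le17$ and $\omega\le8$.

If $\omega=8$, then $\Gamma=K$ is a core. Otherwise $K$ and one more vertex would span a blue $K_4$, and this would contain a heavy triangle in $K$.

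Suppose $\omega=7$. For any two twins $y,y'$, the set $K\cup\{y,y'\}$ spans a blue $K_4$. As it has no heavy triangle, it consists of $y$, $y'$ and two vertices of $K$, and it contains the light edges from both $y$ and $y'$ to $K$. So the twins, together with their light neighbors in $K$, form a blue clique. There are at least three twins by~\eqref{eq-twin}, and a blue $K_5$ has no heavy edge. Hence all twins have the same light neighbor in $K$. Applying~\eqref{eq-lag} to this neighbor gives $x(T)<2\lambda$, contradicting~\eqref{eq-twin}.

Suppose $\omega\le6$. If there is no heavy triangle, then $\omega\le5$ and $\lambda\ge\frac1{34}+\frac1{10}>\frac18$. So let $u_1u_2u_3$ be a heavy triangle. Every other vertex sends a red edge to it. Let $R_i$ be the red neighborhood of $u_i$. Let $A_i$ consist of the two vertices $u_j$ with $j\ne i$, and of the vertices whose only red neighbor in the triangle is $u_i$. These six sets are blue cliques, and they cover every vertex at least twice. By~\eqref{eq-sub}, their values of $\mu$ sum to at least $16$.

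By~\eqref{eq-ms}, a blue $K_4$ has $\mu\le\frac83$ and a blue $K_5$ has $\mu\le\frac53$. Smaller cliques have $\mu\le3$. So at most one of the six sets has five vertices, and $|\Gamma|\le12$. Now~\eqref{eq-ms} gives $\lambda\ge\frac1{24}+\frac1{12}=\frac18$. So $|\Gamma|=12$ and the light edges form a perfect matching. Then there is no blue $K_5$, and all six sets have exactly four vertices. Each contains two light edges, as it has no heavy triangle. The light neighbor of $u_1$ therefore lies in $A_2\cap A_3=\{u_1\}$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm6} and~\ref{thm7}}\label{sec-pf}
The constant $161/80$ comes from the following lemma.

\begin{lemma}\label{lem-part}
Let $H$ be a colored graph with no red triangle and $\alpha(H)\le d$. Suppose each vertex has a type, the ends of every edge have disjoint types, and the ends of every blue edge have compatible types. Then
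\[
e(H)\le\frac{d|H|}2+\frac{161}{80}d^2 .
\]
\end{lemma}
\begin{proof}
Let $a_id$ and $b_id$ be the numbers of vertices of types $\{i,i+1\}$ and $\{i\}$ respectively. The vertices whose types contain $i$ are independent, so
\begin{equation}\label{eq-ab}
a_{i-1}+a_i+b_i\le1 .
\end{equation}
Using this to bound $b_{i+3}$, we get
\[
\frac{e(H_b)}{d^2}\le\sum_i a_i(a_{i+2}+b_{i+3})\le\sum_ia_i-\sum_ia_ia_{i+2}=:\psi .
\]

By rotating the indices, assume that $a:=a_0$ is the largest $a_i$. Let $P$ be the set of vertices with two-element types, and let $C$ be the set of vertices whose types meet $\{0,1\}$. Every blue edge meets both $P$ and $C$. Adding~\eqref{eq-ab} for $i=0$ and $i=1$ gives $|C|\le(2-a)d$.

Let $N(v)$ be the red neighborhood of $v$. It spans no red edge, so $N(v)\setminus P$ and $N(v)\setminus C$ are independent in $H$ and have size at most $d$. If $v\in P$, then all types in $N(v)$ avoid two consecutive indices. In that case $N(v)$ spans no blue edge either, and $|N(v)|\le d$. Therefore
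\[
2e(H_r)\le d|H|+\sum_{v\notin P}|N(v)\cap C|
=d|H|+\sum_{u\in C}|N(u)\setminus P|\le d|H|+(2-a)d^2 .
\]
It remains to show that $\psi+1-\frac a2\le\frac{161}{80}$.

If $a\le\frac12$, then $\psi$ is nondecreasing in each variable on $[0,a]^5$. Hence
\[
\psi+1-\frac a2\le5a-5a^2+1-\frac a2=\frac{161}{80}-5\Bigl(a-\frac9{20}\Bigr)^2 .
\]
Suppose $a>\frac12$. By symmetry, assume $a_4\le a_1$. By~\eqref{eq-ab}, we have $a_2+a_3\le1$, $a+a_1\le1$ and $a_2\le1-a_1$. Thus
\begin{align*}
\psi&=a+a_1+a_4-a_1a_4+(a_2+a_3)(1-a-a_1)+a_2(a_1-a_4)\\
&\le1+a_4-a_1a_4+(1-a_1)(a_1-a_4)=1+a_1-a_1^2\le\tfrac54,
\end{align*}
and so $\psi+1-\frac a2<2$.
\end{proof}

For $q=7$ we need a fact about small Ramsey graphs.

\begin{lemma}\label{lem-seven}
Let $H$ be a triangle-free graph on seven vertices with $\alpha(H)\le3$. Call a set $S$ \emph{good} if it is independent and $\alpha(H-S)\le2$. Then $H$ has two non-adjacent vertices that lie in no good set.
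\end{lemma}
\begin{proof}
We may assume that a good set exists. Adding a vertex whose neighborhood is a good set gives a triangle-free graph on eight vertices with independence number at most $3$. Its degrees are at most $3$, and they are at least $2$ because $r(3,3)=6$. So $H$ has degrees in $\{1,2,3\}$, and each good set contains all vertices of degree $1$ and none of degree $3$.

Suppose $f$ has degree $1$, with neighbor $g$. Then $H-f-g$ has independence number at most $2$, so it is a $5$-cycle $c_0\dots c_4$. Label it so that the neighbors of $g$ on it lie in $\{c_0,c_2\}$. A good set contains $f$ and thus avoids $g$. Hence it meets both $\{c_1,c_3\}$ and $\{c_1,c_4\}$. As $c_3c_4$ is an edge, it contains $c_1$, and so it avoids $c_0$ and $c_2$.

Now suppose all degrees are $2$ or $3$. We are done if two non-adjacent vertices have degree $3$. Otherwise $H$ is a $7$-cycle $c_1\dots c_7$, possibly with the single chord $c_1c_4$. A good set meets both $\{c_2,c_5,c_7\}$ and $\{c_3,c_5,c_7\}$. So it contains $c_5$ or $c_7$, and avoids $c_6$. If the chord is present, take $c_1$ and $c_6$. If not, then by symmetry no vertex lies in a good set.
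\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm6} and~\ref{thm7}]
Put $c_6=\frac{161}{80}$, $c_7=0$ and
\[
g(n)=\Bigl(1-\frac1s\Bigr)\frac{n^2}2+\frac{dn}2+c_qd^2 .
\]

(Lower bound) Fix $N$ and $D$ as in Section~\ref{sec-pre}, and let $\gamma\ll1/N$. Take $s$ parts with $Nt$ vertices each, so $n=sNt$. Join all pairs of vertices in different parts.

For $q=7$, put Construction~\ref{con-ord} in each part. Color the pairs of parts according to a coloring of $K_8$ with no red $K_3$ and no blue $K_4$. There is no red triangle, and blue cliques have order at most $6$.

For $q=6$, put Construction~\ref{con-ord} in parts $V_i$, $i\in\Z_5$, and Construction~\ref{con-exc} in a part $V_*$. Color the edges between $V_i$ and $V_{i+1}$ blue, and those between $V_i$ and $V_{i+2}$ red. Join a vertex of $V_*$ to $V_i$ in red if its type contains $i$, and in blue otherwise.

There is no red triangle inside $V_*$ or outside it. The red neighbors of a vertex of $V_*$ outside $V_*$ lie in two consecutive parts, so they span no red edge. The ends of a red edge in $V_*$ have disjoint types, so they have no common red neighbor outside $V_*$. Hence there is no red triangle at all.

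A blue clique has at most four vertices outside $V_*$ and at most two inside. If it has two inside, their types are compatible, so its other vertices lie in a single part and number at most two. Hence there is no blue $K_6$.

Next let $I$ be an independent set, in either case. It lies in one part. Call an atom \emph{occupied} if it contains at least $\gamma n$ vertices of $I$. By Lemma~\ref{lem-sparse}, no two occupied atoms are joined in $L$. We claim that at most $D$ atoms are occupied. In an ordinary part, this is~\eqref{eq-circ}.

In $V_*$, no two occupied atoms have compatible types. Moreover, any two of them have a common neighbor in $F$ or have intersecting types. A family of pairwise incompatible types contains at most two two-element types. If it contains two, then it contains at most three one-element types. So the number of occupied atoms of nonempty type in $A^h$ is at most
\[
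\max\Bigl\{2\cdot\frac{9D}{40}+3\cdot\frac D{20},\ \frac{9D}{40}+5\cdot\frac D{20}\Bigr\}=\frac{3D}5 .
\]
Thus the claim holds if all occupied atoms lie in one $A^h$. It also holds if they all lie in one $Z^h$, or all in the copy of $O(N',D)$.

In the remaining case, all occupied atoms have nonempty types, both $A^1$ and $A^2$ contain some, and every occupied type in $A^1$ meets every occupied type in $A^2$. We are done unless one block, say $A^1$, has more than $D/2=2\cdot\frac{9D}{40}+\frac D{20}$ occupied atoms. Then two different one-element types are occupied in $A^1$. Only one type can meet both, so $A^2$ has at most $9D/40$ occupied atoms. The total is at most $\frac{3D}5+\frac{9D}{40}<D$. This proves the claim, and so $|I|\le d+N\gamma n$.

Up to an error of $\gamma n^2$, an ordinary part has $dNt/2$ edges. The part $V_*$ has
\[
\Bigl(5\cdot\frac9{20}\cdot\frac9{20}+5\cdot\frac9{20}\cdot\frac1{10}\Bigr)d^2=\frac{99}{80}d^2
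\]
blue edges. Its graph $F$ has
\[
2\cdot\frac{71}{40}d^2+\frac d2\Bigl(Nt-\frac{111}{20}d\Bigr)=\frac{dNt}2+\frac{62}{80}d^2
\]
edges. So the whole graph has at least $g(n)-s\gamma n^2$ edges.

The ratios $d/n=D/(sN)$ are dense in $(0,\frac1{9s}]$. Choose one slightly below $\delta$, take $\gamma$ small, and add boundedly many isolated vertices to reach any large order. This gives the lower bounds.

\medskip
(Upper bound) Choose constants with
\[
1/n\ll\delta\ll1/M\ll\ep\ll\beta\ll\eta\ll\xi\ll1,
\]
where $M$ is at least the constant of Theorem~\ref{thm-reg}. We show that $\RT(n,K_3,K_q,d)\le g(n)$ whenever $d\le\delta n$.

First consider any large colored graph $G$ on $n$ vertices with no red $K_3$, no blue $K_q$ and $\alpha(G)\le3\delta n$. Apply Lemma~\ref{lem-bls} with $c=\sqrt{3\delta}$, and then Theorem~\ref{thm-reg} to the partition $V_r\cup V_b$. We get $m$ clusters of some size $\ell$, and $cn\le\ep\ell$.

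Define a weighted graph $\Gamma$ on the clusters. A cluster is red if it lies in $V_r$, and blue otherwise. A pair that is regular in both colors is a red edge if its red density is at least $\beta$. Failing that, it is heavy if its blue density is at least $\frac12+\beta$, and light if its blue density lies in $[\beta,\frac12+\beta)$. All other pairs are non-edges.

By Lemma~\ref{lem-emb}, $\Gamma$ is $q$-admissible. A regular pair has density at most $w+2\beta$ in $G$, so Lemma~\ref{lem-core} gives
\begin{equation}\label{eq-dens}
e(G)\le\Bigl(1-\frac1s+\eta\Bigr)\frac{n^2}2 .
\end{equation}

Now suppose that $\alpha(G)\le d\le\delta n$ and $e(G)>g(n)$. While the current order $k$ exceeds $n/2$, delete a vertex of degree less than $(1-\frac1s-\eta)k$ if there is one. Keeping $d$ fixed, each deletion increases the difference between the number of edges and $g(k)$ by at least $\eta n/3$. If we reached $k\le n/2$, we would have more than $g(k)+\frac23\eta k^2$ edges, contradicting~\eqref{eq-dens}. So, after renaming, $G$ has $n$ vertices, more than $g(n)$ edges, $\alpha(G)\le d\le3\delta n$, and minimum degree at least $(1-\frac1s-\eta)n$.

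In the weighted graph $\Gamma$ of this $G$, every vertex has weighted degree at least $(1-\frac1s-2\eta)m$. So $\lambda(\Gamma)\le\frac1s+2\eta$, and $\Gamma$ contains a core $K$. For $v_j\in K$, let $W_j$ be the set of vertices of $\Gamma$ that are non-adjacent to $v_j$ and joined by full edges to all other vertices of $K$. This includes $v_j$ itself.

\begin{claim}\label{cl-W}
Every vertex of $\Gamma$ outside $K$ has a non-neighbor in $K$, and each $W_j$ spans no edge. If $q=7$, all vertices of the sets $W_j$ are blue. If $q=6$, the vertices of $W_*$ are red and those of $W_i$ are blue for $i\in\Z_5$; all edges between $W_i$ and $W_{i+1}$ are blue, and all edges between $W_i$ and $W_{i+2}$ are red.
\end{claim}
\begin{proof}
Let $q=7$. A vertex adjacent to all of $K$ would create a blue $K_4$ containing a heavy triangle of $K$. The set $K-v_j$ contains a heavy triangle, which would form a weighted clique of size $7$ with any red vertex of $W_j$. An edge in $W_j$, together with $K-v_j$, would span a blue $K_4$ with at most one light edge. This again contains a heavy triangle.

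Let $q=6$. The red neighbors of a vertex $u$ among $v_0,\dots,v_4$ lie in a consecutive pair. If $u$ is adjacent to $v_*$, then $u$ has no two consecutive blue neighbors $v_i,v_{i+1}$, since these would form a weighted clique of size $6$ with $u$ and $v_*$. This proves the first assertion. It also shows that each $u\in W_i$ is joined to $v_{i\pm2}$ by red edges and to $v_{i\pm1}$ by heavy edges. In particular, $u$ is blue.

Let $u\in W_i$ and $u'\in W_j$ be distinct. If $j\in\{i,i+1\}$, both are joined in red to $v_{i+3}$, so $uu'$ is not red. If $j\in\{i,i+2\}$, then $uu'$ is not blue, as otherwise $X=\{u,v_{i+1}\}$ and $Y=X\cup\{u',v_*\}$ form a weighted clique of size $6$.

Finally, each vertex of $W_*$ forms a heavy triangle with some $v_iv_{i+1}$, so it must be red. An edge in $W_*$ would then form a weighted clique of size $6$ with $v_0v_1$.
\end{proof}

A vertex in some $W_j$ sends total weight $s-1$ to $K$, and any other vertex sends at most $s-\frac32$. Summing the weighted degrees over $K$ shows that the sets $W_j$ cover all but $4s\eta m$ vertices. Since $W_j$ spans no edge, $|W_j|\le(\frac1s+2\eta)m$. Hence $|W_j|=(\frac1s+O(\eta))m$. By the degree bound, each vertex of $W_j$ is joined by full edges to all but $O(\eta)m$ vertices outside $W_j$.

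Let $U_j$ be the union of the clusters in $W_j$, so $|U_j|=(\frac1s+O(\eta))n$. Call a subset of $U_j$ \emph{large} if it has at least $\xi n$ vertices. A large subset of $U_j$ contains at least $\beta\ell$ vertices from each of at least $\xi m/2$ clusters. Choosing clusters greedily gives the following.
\begin{itemize}
\item[($*$)] Given large sets $A_j\subseteq U_j$ for some indices $j$, there are clusters $C_j\in W_j$, pairwise joined by full edges, with $|A_j\cap C_j|\ge\beta\ell$.
\end{itemize}
For $q=6$, combining ($*$), Claim~\ref{cl-W} and Lemma~\ref{lem-emb} gives, for each $i\in\Z_5$:
\begin{itemize}
\item[(P1)] A large subset of $U_*$ spans a red edge. Large subsets of $U_i$ and $U_{i+2}$ together span a red edge.
\item[(P2)] Large subsets of $U_i$ and $U_*$ together span a blue $K_3$. Large subsets of $U_i$ and $U_{i+1}$ together span a blue $K_4$, and with a large subset of $U_*$ they span a blue $K_5$.
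\end{itemize}
Still for $q=6$, let $R(v)$ be the set of $i\in\Z_5$ for which the red neighborhood of $v$ in $U_i$ is large. Define $B(v)$ in the same way for blue. By (P1), $R(v)$ lies in a consecutive pair, and $v$ has fewer than $\xi n$ red neighbors in $U_*$. By (P2), if $v$ has at least $2\xi n$ neighbors in $U_*$, then $B(v)$ contains no consecutive pair.

\begin{claim}
Every vertex $v$ of $G$ has fewer than $2\xi n$ neighbors in some $U_j$.
\end{claim}
\begin{proof}
Suppose not. For $q=6$ we get $R(v)\cup B(v)=\Z_5$, although both sets have size at most $2$. For $q=7$, choose in each $U_j$ a large set joined to $v$ in one color, and apply ($*$). The eight clusters and $v$ form a colored $K_9$, which has a red triangle or a blue $K_4$. As $\Gamma$ is admissible, this clique contains $v$. Lemma~\ref{lem-emb} then gives a red $K_3$ or a blue $K_7$ in $G$.
\end{proof}

Partition $V(G)$ into sets $V_j$ by assigning each vertex to such an index $j$. By the minimum degree condition, each vertex of $V_j$ has at most $3\xi n$ non-neighbors outside $U_j$. There are at most $(1-\frac1s)\frac{n^2}2$ edges between the parts. A triangle-free part has maximum degree at most $d$, and hence at most $d|V_j|/2$ edges. Together with Lemma~\ref{lem-part}, the next two claims therefore give $e(G)\le g(n)$, which is a contradiction.

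\begin{claim}
If $q=6$, then $G[V_i]$ is triangle-free for each $i\in\Z_5$, and $G[V_*]$ satisfies the hypothesis of Lemma~\ref{lem-part}.
\end{claim}
\begin{proof}
Let $v\in V_i$. Then $R(v)\cup B(v)$ contains $\Z_5\setminus\{i\}$, which forces $R(v)=\{i\pm2\}$ and $B(v)=\{i\pm1\}$. So $v$ is joined in red to all but $4\xi n$ vertices of $U_{i+2}$, and in blue to all but $4\xi n$ vertices of each of $U_{i+1}$ and $U_*$. Any two vertices of $V_i$ thus have a common red neighbor, so $V_i$ spans no red edge. By (P2), a blue triangle in $V_i$ would extend to a blue $K_6$.

For $v\in V_*$, let $S(v)$ be the set of $i\in\Z_5$ such that $v$ is joined in red to more than half of $U_i$. This is a type, since $S(v)\subseteq R(v)$. The ends of a red edge have disjoint types, as they have no common red neighbor.

Let $uv$ be a blue edge in $V_*$. Call $i\in\Z_5$ \emph{covered} if $u$ and $v$ have fewer than $\xi n$ common blue neighbors in $U_i$. By (P2), every consecutive pair contains a covered index. If $i$ is covered, then all but $7\xi n$ vertices of $U_i$ are joined in red to $u$ or $v$, so $i\in R(u)\cup R(v)$.

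If $R(u)$ and $R(v)$ intersected, their union would miss a consecutive pair. So they are disjoint. Hence, for each covered $i$, one of $u$ and $v$ is joined in red to all but $8\xi n$ vertices of $U_i$, and $i\in S(u)\cup S(v)$. Thus $S(u)$ and $S(v)$ are compatible.
\end{proof}

\begin{claim}
If $q=7$, then every $G[V_j]$ is triangle-free.
\end{claim}
\begin{proof}
Suppose $x_1x_2x_3$ is a triangle in $V_j$. For each $i\ne j$, there is a large set $A_i\subseteq U_i$ that is completely joined to each $x_h$ in a single color. Apply ($*$) to these seven sets, and let $H$ be the graph of red edges on the seven clusters. It is triangle-free, and $\alpha(H)\le3$.

Let $S_h$ be the set of clusters $C_i$ for which $A_i$ is joined to $x_h$ in red. By Lemma~\ref{lem-emb}, an edge of $H$ inside $S_h$ would give a red triangle, and an independent triple outside $S_h$ would give a blue $K_7$. So $S_h$ is good in the sense of Lemma~\ref{lem-seven}.

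If $x_1x_2$ is red, then $S_1\cap S_2=\emptyset$. Adding to $H$ two adjacent vertices with neighborhoods $S_1$ and $S_2$ in $H$ gives a triangle-free graph on nine vertices with independence number at most $3$. This is impossible. By symmetry, all three edges of the triangle are blue.

By Lemma~\ref{lem-seven}, two clusters outside $S_1\cup S_2\cup S_3$ are joined by a heavy edge. By Lemma~\ref{lem-emb}, the corresponding sets $A_i$ span a blue $K_4$. Together with $x_1x_2x_3$, this is a blue $K_7$.
\end{proof}

This completes the proof of both theorems.
\end{proof}

\section{Concluding remarks}
\subsection{The range of $\delta$}
Our upper bounds have no error term. For large $n$ and $d/n$ below an absolute constant, we proved
\[
\RT(n,K_3,K_6,d)\le\tfrac5{12}n^2+\tfrac12dn+\tfrac{161}{80}d^2,
\qquad
\RT(n,K_3,K_7,d)\le\tfrac7{16}n^2+\tfrac12dn .
\]
This constant comes from the regularity lemma and is very small. The constructions work for all $\delta\le1/54$ and $\delta\le1/72$ respectively, so Conjecture~\ref{conj} underestimates the density throughout the first of these ranges. We do not know how far the two formulas remain valid.

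\subsection{Larger cliques}
For each $q\le7$, the function $\rho(3,q,\delta)$ is now known to be a polynomial of degree at most two for small $\delta$. It would be interesting to know whether this holds for every $q$. Our argument relies on the optimal weighted graphs having no light edges. When they do have light edges, it would have to be combined with the analysis of Bollob\'as--Erd\H os graphs in~\cite{FLZ,LR}.

\end{document}
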